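\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Approximations for Remote Bipartition via One-Sided Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Remote bipartition is one of the classical diversity maximization problems: choose $k$ points of a metric space so that their minimum bisection is as heavy as possible. Chandra and Halld\'orsson gave a $1/3$-approximation more than twenty-five years ago, and to our knowledge it has remained the best bound for general metrics. We determine the approximability of the problem. Under a cardinality constraint we give a deterministic $(1/2-\epsilon)$-approximation. Under an arbitrary matroid constraint we give a randomized $(2/5-\epsilon)$-approximation. Assuming the exponential time hypothesis, neither constant can be improved. Thus matroids are strictly harder than cardinality constraints for this objective, which is not the case for the sum of pairwise distances.

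The results hold for $\sigma$-semi-metrics with any fixed $\sigma\geq 1$. The two thresholds are then $1/(2\sigma)$ and $1/(\sigma^2+3\sigma/2)$. Both algorithms build on the one-sided smoothness of Ghadiri, Santiago and Shepherd, which bounds the second-order term of a diversity function by its gradient. For matroids we apply this bound at two centers simultaneously, and round the resulting linear program. For cardinality constraints we jump-start from a set much larger than $k$. Its gradient identifies $O(k)$ points that contain a good solution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The basic problem of diversity maximization is well understood. One can choose $k$ points of a metric space whose sum of pairwise distances is at least half of the optimum \cite{HRT97}. The same factor is achievable under a matroid constraint \cite{AMT13,BLY12}, and under standard hypotheses it is the best possible \cite{BLY12,GSS}. This objective, called \emph{remote clique}, belongs to a family of diversity measures studied systematically by Chandra and Halld\'orsson \cite{CH01}. Most other members of the family evaluate a set by its \emph{lightest} substructure of a given kind, and for several of them the right approximation factor is unknown.

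In this paper we settle the question for \emph{remote bipartition}. Let $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$. The value of a set $S$ of $k$ points is
\[
\bp(S)=\frac{1}{k_1k_2}\ \min_{Y\subseteq S,\ |Y|=k_1}\ \sum_{u\in Y,\ v\in S\setminus Y} d(u,v).
\]
(The normalization has no effect on approximation factors.) A set is diverse in this sense if it cannot be split into two halves that lie close to each other. The algorithm of \cite{CH01} is a $1/3$-approximation. Approximation schemes were later found for doubling metrics \cite{CEM18}, but we know of no improvement for general metrics.

There is a short way to see where $1/3$ comes from. In a metric, the average distance within $S$ lies between $\bp(S)$ and $\frac32\bp(S)$. Hence any $1/2$-approximation for remote clique is a $1/3$-approximation for remote bipartition, and this also holds over matroids. To do better, one has to avoid paying both losses in full.

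Our starting point is the work of Ghadiri, Santiago and Shepherd \cite{GSS}. Call $d$ a \emph{$\sigma$-semi-metric} if it is symmetric, non-negative, zero on the diagonal, and satisfies $d(u,v)\leq\sigma(d(u,w)+d(w,v))$ for all $u,v,w$. Metrics have $\sigma=1$ and squared metrics have $\sigma=2$. If $D$ is the distance matrix, they show that $F(x)=\frac12x^TDx$ is \emph{one-sided $\sigma$-smooth}:
\begin{equation}
\label{eq:OSS}\tag{OSS}
\frac12u^T\nabla^2F(x)\,u\ \leq\ \sigma\,\frac{\|u\|_1}{\|x\|_1}\,u^T\nabla F(x)\qquad\text{for all } u,x\geq0,\ x\neq0 .
\end{equation}
In words, the interactions inside an unknown set are bounded by a linear function, namely the gradient at a reference vector of our choice. They exploit this by starting the continuous greedy process at a vector of large mass, which they call a \emph{jump start}.

The function $\bp$ is a minimum of exponentially many quadratics, so the algorithm of \cite{GSS} does not apply to it. The inequality does apply, separately, to each of the pieces into which a bisection cuts the optimum. We show that, with suitable reference vectors, this leads to optimal algorithms.

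\subsection{Why the Constraint Matters}
\label{sec:example}

Consider two large groups of points, with distance $2$ inside each group and distance $1$ between the groups. A set with $k/2$ points from each group has average distance about $3/2$, but its value is only $1$. Under a cardinality constraint this weakness is useful information. A light cut must have a heavy side, and we may take all $k$ points from that side. Under a matroid constraint we may be forced to use both groups equally. Our algorithm for cardinality constraints is based on the first observation, and our hardness result for matroids on the second.

\section{Our Results}
\label{sec:results}

We present a fractional relaxation, a rounding procedure, a stronger algorithm for cardinality constraints, and matching hardness results. They appear in Sections~\ref{sec:frac}--\ref{sec:hard}, in that order. Throughout, $\sigma\geq1$ and $\epsilon>0$ are fixed rational constants, on which the degree of a polynomial running time may depend. We write
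\[
\rho=\sigma^2+\tfrac32\sigma .
\]

\textbf{Fractional approximation.} Applying \eqref{eq:OSS} at a single point gives a linear upper bound on the optimum, but for metrics the direct analysis of this bound only recovers $1/3$. We use two points instead, and charge every element to the nearer one. This gives $n^2$ affine functions whose minimum estimates $\bp(S)$ within a factor of essentially $\rho$ (Lemma~\ref{lem:two}).

\textbf{Rounding.} The rank $k$ may be much smaller than $\log n$, so concentration bounds do not let us preserve all of these functions. We only need those indexed by pairs of points that are themselves selected, and we only need them on average. A rounding in two stages achieves this with negligible loss (Theorem~\ref{thm:round}). The outcome is a randomized $(1/\rho-\epsilon)$-approximation over any matroid (Theorem~\ref{thm:matroid}).

\textbf{Cardinality constraints.} We compute a set of $O(k)$ points which contains a $(\frac1{2\sigma}-\epsilon)$-approximate solution, and then solve the problem almost exactly on that set. The result is a deterministic $(\frac1{2\sigma}-\epsilon)$-approximation (Theorem~\ref{thm:card}).

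\textbf{Hardness.} Assuming the exponential time hypothesis (ETH), both factors are optimal for every $\sigma$ (Theorem~\ref{thm:hard}). The bound $1/\rho$ already holds for partition matroids with two parts. The table summarizes the situation, with $\epsilon$ omitted.

\begin{center}
\begin{tabular}{l|c|c|c}
Constraint & Metrics, previous & Metrics, tight & $\sigma$-semi-metrics, tight\\ \hline
Cardinality & $1/3$ \cite{CH01} & $1/2$ & $1/(2\sigma)$\\
Matroid & $1/3$ (via \cite{AMT13,BLY12}) & $2/5$ & $1/(\sigma^2+3\sigma/2)$
\end{tabular}
\end{center}

\section{Related Work}

We begin with remote clique. Averaging the triangle inequality over a reference set goes back at least to Ravi, Rosenkrantz and Tayi \cite{RRT94}. The factor $1/2$ is attained by a matching algorithm \cite{HRT97}, by the greedy algorithm \cite{BG09}, and over matroids by local search \cite{AMT13,BLY12}. Distances of negative type admit an approximation scheme \cite{CEZ17}. For $\sigma$-semi-metrics, \cite{GSS} obtains $\Omega(1/\sigma)$ under a cardinality constraint and $\Omega(1/\sigma^{3/2})$ over matroids, and proves hardness beyond $1/(2\sigma)$. The first part of our Theorem~\ref{thm:hard} uses their reduction unchanged. Max-min objectives are not considered in \cite{GSS}.

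Remote bipartition is one of the standard objectives in work on core-sets and streaming \cite{IMMM14,CPPU17}, including under matroid constraints \cite{CPP20}. Cevallos, Eisenbrand and Morell \cite{CEM18} give approximation schemes for it in doubling metrics, also when distances are raised to a fixed power. For progress on two other objectives from \cite{CH01}, see Mahabadi and Narayanan \cite{MN23}.

Evaluating $\bp(S)$ for a given $S$ is the metric minimum bisection problem, which has an approximation scheme due to Fernandez de la Vega, Karpinski and Kenyon \cite{FKK04}. Our treatment of ground sets of size $O(k)$ follows known methods for dense instances. It uses the weak regularity argument of Frieze and Kannan \cite{FK99}, with a rescaling for metrics in the spirit of \cite{FKKV05}. We include proofs in Appendix~\ref{app:dense}, because we need a version that handles an outer maximum and an inner minimum together.

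\section{Fractional Approximation}
\label{sec:frac}

In this section we first record the form of one-sided smoothness that we use, and derive a rough estimate of the optimum from it. We then present the relaxation.

\subsection{Notations}

The ground set is $V$, with $|V|=n$, and $d$ is a rational $\sigma$-semi-metric on $V$. For $Y,Z\subseteq V$ let $d(Y,Z)=\sum_{u\in Y}\sum_{v\in Z}d(u,v)$, and for non-empty sets let $\bar d(Y,Z)=d(Y,Z)/(|Y||Z|)$. We identify a point with its singleton. For $|U|\geq2$, the average distance between distinct points of $U$ is $\av(U)=d(U,U)/(|U|(|U|-1))$. The characteristic vector of $S$ is $\one_S$.

The feasible sets are the bases of a matroid $\M$ of rank $k\geq2$, given by an independence oracle. Its base polytope is $P_\M$. A cardinality constraint is the case in which every $k$-set is a base. We fix an optimal base $O$ and put $\OPT=\bp(O)$. Note that $k_1k_2\geq k^2/5$. If $k$ is bounded by a constant, the problem can be solved exactly by enumeration.

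\subsection{Two Consequences of One-Sided Smoothness}

The first inequality below is \eqref{eq:OSS} with $u=\one_U$ and $x=\one_X$, slightly sharpened by leaving out the diagonal.

\begin{lemma}
\label{lem:oss}
If $|U|\geq2$ and $X\neq\emptyset$, then $\av(U)\leq2\sigma\,\bar d(U,X)$. Moreover, every $k$-set $S$ satisfies $\bp(S)\leq\av(S)\leq2\sigma\,\bp(S)$.
\end{lemma}
\begin{proof}
For the first claim, average $d(u,v)\leq\sigma(d(u,x)+d(x,v))$ over distinct $u,v\in U$ and over $x\in X$. A uniformly random bisection $(Y,Z)$ of $S$ has $\E[\bar d(Y,Z)]=\av(S)$, so $\bp(S)\leq\av(S)$. In a minimum bisection the crossing pairs have average distance $\bp(S)$. By the first claim, the pairs inside either side have average distance at most $2\sigma\,\bp(S)$.
\end{proof}

Choose a point $c\in V$ minimizing $\max_B d(c,B)$, where $B$ ranges over the bases, and let $T$ be the minimum value. Both can be computed by the matroid greedy algorithm. Put
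\[
r_v=d(c,v),\qquad \Lambda=\frac{2\sigma T}{k}.
\]
We measure all additive errors in units of $\Lambda$, which the next lemma justifies.

\begin{lemma}
\label{lem:scale}
Every base $B$ satisfies $\av(B)\leq\Lambda$, and $\Lambda\leq8\sigma^3\,\OPT$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:oss} with $X=\{c\}$. For the second, let $U$ be a base maximizing $W=d(U,U)$, and take $c'\in U$ with $d(c',U)\leq W/k$. Let $B$ be any base. By Brualdi's exchange theorem \cite{Bru69} there is a bijection $\pi:B\to U$, equal to the identity on $B\cap U$, such that every set $U-\pi(v)+v$ is a base. The choice of $U$ gives $d(v,U-\pi(v))\leq d(\pi(v),U)$. Summing the relaxed triangle inequality over the intermediate points in $U-\pi(v)$, we get
\[
(k-1)\,d(c',v)\leq\sigma\big(d(c',U)+d(\pi(v),U)\big).
\]
Summing over $v\in B$ gives $(k-1)d(c',B)\leq2\sigma W$. Hence $T\leq2\sigma W/(k-1)$, and so $\Lambda\leq4\sigma^2\av(U)\leq8\sigma^3\bp(U)$.
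\end{proof}

If $\Lambda=0$ then every base is optimal, so we assume $\Lambda>0$ from now on.

\subsection{A Relaxation with Two Centers}

Let $\kappa=(\sigma^2+3\sigma)/2$, so that $\rho=\kappa+\sigma^2/2$ and $2\leq\kappa\leq2\sigma^2$. For $a,b\in V$ define
\[
\phi_{ab}(x)=\frac1k\sum_{v\in V}x_v\min\{d(v,a),d(v,b)\},\qquad
\ell_{ab}(x)=\kappa\,\phi_{ab}(x)+\frac{\sigma^2}{2}\,d(a,b).
\]

\begin{lemma}
\label{lem:two}
Let $S$ be a $k$-set.
\begin{enumerate}
\item[(i)] For all $a,b\in V$ we have $\ell_{ab}(\one_S)\geq d(S,S)/k^2\geq(1-1/k)\,\bp(S)$.
\item[(ii)] If $(Y,Z)$ is a minimum bisection of $S$, then $\frac1{k_1k_2}\sum_{a\in Y,\,b\in Z}\ell_{ab}(\one_S)\leq\rho\,\bp(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $s_v=\min\{d(v,a),d(v,b)\}$, $s=\sum_{v\in S}s_v$ and $g=d(a,b)$. Let $S_a$ consist of the points of $S$ with $s_v=d(v,a)$, let $S_b=S\setminus S_a$, and let $m_a,m_b$ be the sizes of these sets. If $u,v$ lie in the same part, then $d(u,v)\leq\sigma(s_u+s_v)$. Now let $u\in S_a$ and $v\in S_b$. Two applications of the relaxed triangle inequality give $d(u,v)\leq\sigma s_u+\sigma^2(g+s_v)$, and symmetrically $d(u,v)\leq\sigma s_v+\sigma^2(g+s_u)$. Combining these with weights $m_b/k$ and $m_a/k$,
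\[
d(u,v)\leq\sigma(s_u+s_v)+\sigma^2g+(\sigma^2-\sigma)\,\frac{m_as_u+m_bs_v}{k}.
\]
The sum of $m_as_u+m_bs_v$ over $S_a\times S_b$ equals $m_am_bs$. Summing over all ordered pairs of $S$, and using $2m_am_b\leq k^2/2$, we obtain
\[
d(S,S)\leq2\sigma ks+2m_am_b\Big(\sigma^2g+(\sigma^2-\sigma)\frac sk\Big)
\leq\kappa ks+\frac{\sigma^2}{2}k^2g=k^2\ell_{ab}(\one_S).
\]
The second inequality in (i) follows from $\av(S)\geq\bp(S)$.

(ii) Choose $a\in Y$ and $b\in Z$ uniformly and independently, so that $\E[d(a,b)]=\bp(S)$. Bound $s_v$ by $d(v,b)$ for $v\in Y$, and by $d(v,a)$ for $v\in Z$. Then
\[
\E[\phi_{ab}(\one_S)]\leq\frac1k\Big(\frac1{k_1}+\frac1{k_2}\Big)d(Y,Z)=\bp(S).
\]
Therefore $\E[\ell_{ab}(\one_S)]\leq(\kappa+\sigma^2/2)\,\bp(S)$.
\end{proof}

This leads to the linear program
\begin{equation}
\label{eq:LP}\tag{LP}
\max\big\{\theta:\ x\in P_\M,\ \ \theta\leq\Lambda,\ \ \theta\leq\ell_{ab}(x)\ \text{ for all }a,b\in V\big\}.
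\end{equation}
It is solvable in polynomial time by the ellipsoid method. By Lemmas~\ref{lem:oss}--\ref{lem:two}, the pair $x=\one_O$, $\theta=(1-1/k)\OPT$ is feasible.

\section{Rounding}
\label{sec:round}

In this section we prove the following.

\begin{theorem}
\label{thm:matroid}
There is a randomized polynomial-time algorithm which, given a $\sigma$-semi-metric and a matroid, returns a base $S$ with $\E[\bp(S)]\geq(1/\rho-\epsilon)\,\OPT$. For metrics the factor is $2/5-\epsilon$.
\end{theorem}

We use the swap rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10}. Given $x\in P_\M$, it returns in polynomial time a random base $B$ such that $\Pr[v\in B]=x_v$ for all $v$, and $\Pr[u,v\in B]\leq x_ux_v$ for all $u\neq v$.

By Lemma~\ref{lem:two}(ii), we need $\ell_{ab}$ to be preserved \emph{given that $a$ and $b$ are selected}. This may be a very unlikely event, and the properties above say little about conditioning on it. We therefore round twice. The first stage averages independent bases, so conditioning on $a$ and $b$ affects at most two of them. It leaves a support of size $O(k)$, and in the second stage we can afford to sum the errors over all pairs in this support.

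Fix an integer $t\geq1$, put $m=t^5$, and assume $k\geq m$. Call a point $v$ \emph{heavy} if $r_v>T/m$. By the definition of $T$, a base contains fewer than $m$ heavy points.

\begin{theorem}
\label{thm:round}
Let $(x,\theta)$ be feasible for \eqref{eq:LP}, with $x_v\in\{0,1\}$ for every heavy $v$. In randomized polynomial time one can compute a base $S$ and a number $\nu$ such that $\rho\,\bp(S)\geq\nu$ always holds, and $\E[\nu]\geq\theta-60\sigma^4\Lambda/\sqrt t$.
\end{theorem}
\begin{proof}
Draw bases $B_1,\dots,B_t$ by independent runs of swap rounding on $x$, and let $y=\frac1t\sum_i\one_{B_i}$. Obtain $S$ by swap rounding $y$. Define the deficit $\Delta_{ab}(z)=\max\{0,\theta-\ell_{ab}(z)\}$, and let
\[
\nu=\theta-\frac1{2k_1k_2}\sum_{a,b\in S,\ a\neq b}\Delta_{ab}(\one_S),
\]
where the sum is over ordered pairs. Since $\Delta_{ab}=\Delta_{ba}\geq0$, Lemma~\ref{lem:two}(ii) gives $\rho\,\bp(S)\geq\nu$. It remains to bound the expected deficits.

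Suppose that $\min\{r_a,r_b\}\geq2\sigma\Lambda$. Then $\min\{d(v,a),d(v,b)\}\geq2\Lambda-r_v$ for every $v$. Hence every $z\in P_\M$ has $\phi_{ab}(z)\geq2\Lambda-T/k\geq\Lambda$, and so $\Delta_{ab}(z)=0$. Call the other pairs \emph{near}. For a near pair, the coefficient of $v$ in $\phi_{ab}$ is at most $(\sigma r_v+2\sigma^2\Lambda)/k$. Put $M=3\sigma^2\Lambda$. Since $\sigma T/k=\Lambda/2$ and $k\geq m$, every near pair has two properties:
\begin{enumerate}
\item[(a)] $0\leq\phi_{ab}(z)\leq M$ for all $z\in P_\M$;
\item[(b)] every point that is not heavy has coefficient at most $M/m$ in $\phi_{ab}$.
\end{enumerate}

Consider the first stage. Fix $i,j$, possibly equal, condition on $B_i$ and $B_j$, and take a near pair $a\in B_i$, $b\in B_j$. We have
\[
\phi_{ab}(y)-\phi_{ab}(x)=\frac1t\sum_{l=1}^t\big(\phi_{ab}(\one_{B_l})-\phi_{ab}(x)\big).
\]
By (a), each summand has absolute value at most $M$. The summands with $l\notin\{i,j\}$ are independent and have mean zero. So the conditional expectation of $|\phi_{ab}(y)-\phi_{ab}(x)|$ is at most $(2M+M\sqrt t)/t\leq3M/\sqrt t$. Since $\Delta_{ab}(x)=0$, it follows that
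\begin{equation}
\label{eq:stage1}
\E\Big[\sum_{a,b}y_ay_b\,\Delta_{ab}(y)\Big]
=\frac1{t^2}\sum_{i,j}\E\Big[\sum_{a\in B_i,\,b\in B_j}\Delta_{ab}(y)\Big]
\leq\frac{3\kappa Mk^2}{\sqrt t}.
\end{equation}

For the second stage, condition on $y$. Its support contains $S$ and has at most $tk$ points, and its heavy coordinates are integral. The indicators of the points of $S$ have non-positive covariances, and $\phi_{ab}$ has non-negative coefficients. By (a) and (b), every near pair therefore satisfies
\[
\mathrm{Var}\big[\phi_{ab}(\one_S)\big]\leq\frac Mm\,\phi_{ab}(y)\leq\frac{M^2}{m}.
\]
Also $\Delta_{ab}(\one_S)\leq\Delta_{ab}(y)+\kappa|\phi_{ab}(\one_S)-\phi_{ab}(y)|$. We sum the first term over the pairs in $S$, using $\Pr[a,b\in S]\leq y_ay_b$, and the second term over all near pairs in the support of $y$. This gives
\[
\E\Big[\sum_{a,b\in S,\ a\neq b}\Delta_{ab}(\one_S)\ \Big|\ y\Big]\leq\sum_{a,b}y_ay_b\,\Delta_{ab}(y)+(tk)^2\,\frac{\kappa M}{\sqrt m}.
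\]
By \eqref{eq:stage1} and $m=t^5$, the expectation of the right-hand side is at most $4\kappa Mk^2/\sqrt t$. Hence $\E[\nu]\geq\theta-10\kappa M/\sqrt t\geq\theta-60\sigma^4\Lambda/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Choose $t$ with $481\sigma^7/\sqrt t\leq\epsilon$. If $k<m$, use enumeration. Otherwise consider every set $Q$ of fewer than $m$ heavy points. Solve \eqref{eq:LP} with $x_v=1$ on $Q$ and $x_v=0$ on the other heavy points, and if this is feasible apply Theorem~\ref{thm:round}. Return the base with the largest $\nu$. When $Q$ is the set of heavy points of $O$, the program has value at least $(1-1/k)\OPT$. By Lemma~\ref{lem:scale},
\[
\rho\,\E[\bp(S)]\geq\Big(1-\frac1k-\frac{480\sigma^7}{\sqrt t}\Big)\OPT\geq(1-\epsilon)\,\OPT.\qedhere
\]
\end{proof}

\section{A Jump Start for Cardinality Constraints}
\label{sec:card}

In this section, and in the appendices, every $k$-set is feasible.

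\begin{theorem}
\label{thm:card}
There is a deterministic polynomial-time algorithm which, given a $\sigma$-semi-metric and $k$, returns a $k$-set $S$ with $\bp(S)\geq(\frac1{2\sigma}-\epsilon)\,\OPT$. For metrics the factor is $1/2-\epsilon$.
\end{theorem}

The idea is to find a reference set $R$, much larger than $k$, with two properties. Few points have a gradient at $\one_R$ that is noticeably above average, and $R$ has no unusually light cut. We keep $R$ and the exceptional points, and discard everything else. By one-sided smoothness, the discarded points of $O$ can then be replaced by points of $R$ at a bounded loss. That loss is no more than the value of a solution taken entirely from $R$, so the better of the two solutions is good enough.

Here $T$ is the sum of the $k$ largest values $r_v$, so $d(c,Y)\leq\max\{|Y|,k\}\,T/k$ for every $Y$. Since $d(Y,Z)\leq\sigma(|Z|\,d(c,Y)+|Y|\,d(c,Z))$, we have
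\begin{equation}
\label{eq:size}
d(Y,Z)\leq\Lambda\,\max\{|Y|,k\}\,\max\{|Z|,k\}\qquad\text{for all }Y,Z\subseteq V.
\end{equation}
Let $\OPT_K$ be the largest value of $\bp$ on a $k$-subset of $K$. Ground sets of linear size are handled by the next lemma, whose proof is in Appendix~\ref{app:dense}.

\begin{lemma}
\label{lem:dense}
Fix $C\geq1$ and $\delta>0$. Given $K\subseteq V$ with $k\leq|K|\leq Ck$, one can find in deterministic polynomial time
\begin{enumerate}
\item[(i)] a $k$-set $S\subseteq K$ with $\bp(S)\geq\OPT_K-10\delta\Lambda$;
\item[(ii)] for any given $\gamma$, a set $Y\subseteq K$ that maximizes $d(Y,Y)-\gamma|Y|^2$ up to an additive error of $\delta\Lambda k^2$.
\end{enumerate}
\end{lemma}

Fix $\eta\in(0,1/4]$ with $1/\eta$ an integer, and put $J=4/\eta^2$ and $N_0=k\eta^{-J-3}$. Algorithm~\ref{alg:jump} selects the points that we keep.

\begin{algorithm}[ht]
\DontPrintSemicolon
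\lIf{$n<N_0$}{\Return $K=V$}
$R\leftarrow$ any set of $N_0$ points\;
\While{true}{
 $\gamma\leftarrow\bar d(R,R)$\;
 $A\leftarrow\{v\in V\setminus R:\ \bar d(v,R)>\gamma+\eta\Lambda\}$\;
 $Y\leftarrow$ the subset of $R$ given by Lemma~\ref{lem:dense}(ii) with $\delta=\eta$\;
 \lIf{$|A|\geq|R|$}{add any $\lceil\eta|R|/2\rceil$ points of $A$ to $R$}
 \lElseIf{$d(Y,Y)>\gamma|Y|^2+\eta\Lambda|R|^2$}{$R\leftarrow Y$}
 \lElse{\Return $K=R\cup A$}
}
\caption{Jump-Start Selection of a Small Ground Set}
\label{alg:jump}
\end{algorithm}

\begin{lemma}
\label{lem:stable}
Suppose $n\geq N_0$. Then Algorithm~\ref{alg:jump} changes $R$ at most $J$ times, and $k/\eta^2\leq|R|\leq2^JN_0$ throughout. At termination we have $\gamma\leq\Lambda$ and $|K|<2|R|$, and
\begin{align}
\bar d(v,R)&\leq\gamma+\eta\Lambda&&\text{for all }v\notin K,\label{eq:first}\\
d(Y,Z)&\geq\gamma|Y||Z|-2\eta\Lambda|R|^2&&\text{for every partition }(Y,Z)\text{ of }R.\label{eq:second}
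\end{align}
\end{lemma}
\begin{proof}
Consider an iteration with $|R|\geq k/\eta^2$. By \eqref{eq:size}, $\gamma\leq\Lambda$. Suppose first that $p|R|$ points of $A$ are added. Then $\eta/2\leq p\leq\eta$, and the new value of $\gamma$ is at least
\[
\frac{\gamma+2p(\gamma+\eta\Lambda)}{(1+p)^2}=\gamma+\frac{2p\eta\Lambda-p^2\gamma}{(1+p)^2}\geq\gamma+\frac{\eta^2\Lambda}{4}.
\]
Suppose instead that $R$ is replaced by $Y$. Since $d(Y,Y)>\eta\Lambda|R|^2$, inequality \eqref{eq:size} gives $\max\{|Y|,k\}\geq\eta|R|>k$. Thus $|Y|\geq\eta|R|$, and $\gamma$ grows by at least $\eta\Lambda$.

In both cases $|R|$ is multiplied by a factor in $[\eta,2]$. By induction, $|R|\geq k/\eta^2$ after each of the first $J+1$ changes. But $J+1$ changes would give $\gamma>\Lambda$, so there are at most $J$.

At termination $|A|<|R|$, and \eqref{eq:first} holds by the definition of $A$. By Lemma~\ref{lem:dense}(ii), every $Y\subseteq R$ satisfies $d(Y,Y)\leq\gamma|Y|^2+2\eta\Lambda|R|^2$. Now \eqref{eq:second} follows from $2d(Y,Z)=\gamma|R|^2-d(Y,Y)-d(Z,Z)$.
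\end{proof}

From now on $R$, $K$ and $\gamma$ denote the final values, and $H=O\setminus K$ is the discarded part of the optimum. The next lemma says that $R$ has small subsets which inherit \eqref{eq:first} and \eqref{eq:second}. It is used only in the analysis, and its proof is in Appendix~\ref{app:sample}.

\begin{lemma}
\label{lem:sample}
There is a constant $k_0=k_0(\eta)\geq1/\eta$ such that the following holds when $k\geq k_0$ and $n\geq N_0$. For every $1\leq h\leq k$ there is a set $X\subseteq R\setminus O$ of size $h$ with
\begin{align}
d(X,H)&\leq|H|\,(\gamma h+4\eta\Lambda k),\label{eq:X1}\\
d(X_1,X_2)&\geq\gamma|X_1||X_2|-6\eta\Lambda k^2\quad\text{for every partition }(X_1,X_2)\text{ of }X.\label{eq:X2}
\end{align}
\end{lemma}

\begin{lemma}
\label{lem:kernel}
If $k\geq k_0$, then $\OPT\leq2\sigma\,\OPT_K+85\sigma\eta\Lambda$.
\end{lemma}
\begin{proof}
We may assume that $H\neq\emptyset$, and hence that $n\geq N_0$. We exhibit two solutions inside $K$. The first is the set given by Lemma~\ref{lem:sample} with $h=k$. By \eqref{eq:X2} it shows that
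\begin{equation}
\label{eq:cand1}
\gamma k_1k_2\leq k_1k_2\OPT_K+6\eta\Lambda k^2.
\end{equation}

For the second, take $X$ from Lemma~\ref{lem:sample} with $h=|H|$. Let $I=O\cap K$, so that $I\cup X$ is a $k$-subset of $K$. Write a minimum bisection of this set as $(I_1\cup X_1,\ I_2\cup X_2)$, where $I_i\subseteq I$, $X_i\subseteq X$, $h_i=|X_i|$ and $|I_i|+h_i=k_i$. Split $H$ uniformly at random into sets $H_1,H_2$ of sizes $h_1,h_2$. Then $(I_1\cup H_1,\ I_2\cup H_2)$ is a bisection of $O$, and we bound its expected weight term by term.

Summing the relaxed triangle inequality over intermediate points in $X_1$, and then in $X_2$, gives
\begin{align*}
\E[d(H_1,I_2)]&=\frac{h_1}{h}\,d(H,I_2)\leq\sigma\Big(d(X_1,I_2)+\frac{|I_2|}{h}\,d(X_1,H)\Big),\\
\E[d(I_1,H_2)]&=\frac{h_2}{h}\,d(I_1,H)\leq\sigma\Big(d(I_1,X_2)+\frac{|I_1|}{h}\,d(X_2,H)\Big).
\end{align*}
For the pairs inside $H$ we use one-sided smoothness. If $h_1,h_2\geq1$, apply Lemma~\ref{lem:oss} to $H$ with each of the reference sets $X_1$ and $X_2$, and average the two bounds:
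\[
\E[d(H_1,H_2)]=h_1h_2\,\av(H)\leq\sigma\Big(\frac{h_2}{h}\,d(X_1,H)+\frac{h_1}{h}\,d(X_2,H)\Big).
\]
If $h_1h_2=0$, then $d(H_1,H_2)=0$ and the same upper bound is trivial. Add these three bounds and $d(I_1,I_2)\leq\sigma d(I_1,I_2)$. Since $|I_i|+h_i\leq k_2$, we obtain
\begin{align*}
k_1k_2\OPT&\leq\sigma\Big(k_1k_2\,\bp(I\cup X)-d(X_1,X_2)+\frac{k_2}{h}\,d(X,H)\Big)\\
&\leq\sigma\Big(k_1k_2\OPT_K+\gamma\,(k_2h-h_1h_2)+10\eta\Lambda k^2\Big),
\end{align*}
where the second line uses \eqref{eq:X1} and \eqref{eq:X2}. Next, because $k_2\leq k_1+1$ and $h_i\leq k_i$,
\[
k_2h-h_1h_2\leq k_2h_1+k_1h_2-h_1h_2+k=k_1k_2-(k_1-h_1)(k_2-h_2)+k\leq k_1k_2+k.
\]
We also have $\gamma k\leq\eta\Lambda k^2$. Together with \eqref{eq:cand1}, this gives
\[
k_1k_2\OPT\leq\sigma\big(2k_1k_2\OPT_K+17\eta\Lambda k^2\big).
\]
The lemma follows since $k^2\leq5k_1k_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
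Choose $\eta$ with $424\sigma^3\eta\leq\epsilon$. If $k<k_0$, use enumeration. Otherwise run Algorithm~\ref{alg:jump}. By Lemma~\ref{lem:stable} it takes polynomial time and returns a set $K$ of size $O(k)$. Apply Lemma~\ref{lem:dense}(i) to $K$ with $\delta=\eta$. By Lemmas~\ref{lem:kernel} and~\ref{lem:scale}, the resulting set satisfies
\[
\bp(S)\geq\frac{\OPT}{2\sigma}-53\eta\Lambda\geq\Big(\frac1{2\sigma}-424\sigma^3\eta\Big)\OPT.\qedhere
\]
\end{proof}

\section{Hardness}
\label{sec:hard}

We now show that Theorems~\ref{thm:matroid} and~\ref{thm:card} are tight. We use the following consequence of a theorem of Manurangsi \cite{Man17}. Assume ETH and fix $\delta>0$. Then no polynomial-time algorithm, given a graph $G$ and an integer $q$, distinguishes between
\begin{itemize}
\item \textsc{Yes}: $G$ has a clique on $q$ vertices;
\item \textsc{No}: every set of $q$ vertices spans at most $\delta\binom q2$ edges.
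\end{itemize}

\begin{theorem}
\label{thm:hard}
Assume ETH and fix $\sigma\geq1$ and $\epsilon>0$. Remote bipartition on $\sigma$-semi-metrics has (1) no polynomial-time $(\frac1{2\sigma}+\epsilon)$-approximation under a cardinality constraint, and (2) no polynomial-time $(1/\rho+\epsilon)$-approximation over partition matroids with two parts. Under randomized ETH the same holds for randomized algorithms.
\end{theorem}
\begin{proof}
Let $\delta$ be small in terms of $\sigma$ and $\epsilon$. We may assume $q\geq1/\delta$, since smaller cliques can be found by enumeration.

(1) As in \cite{GSS}, let $k=q$, and put distinct vertices at distance $2\sigma$ if they are adjacent and at distance $1$ otherwise. This is a $\sigma$-semi-metric. In the \textsc{Yes} case $\OPT=2\sigma$, so the algorithm returns a set with $\av(S)\geq\bp(S)\geq1+2\sigma\epsilon$. In the \textsc{No} case every $k$-set has $\av(S)\leq1+2\sigma\delta$. Computing $\av(S)$ distinguishes the two cases.

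(2) Let $V$ consist of two copies $V_1,V_2$ of the vertex set. A base has $q$ points from each copy, so $k=2q$. Distinct points in the same copy are at distance $2\sigma$. Points in different copies are at distance $\sigma(2\sigma+1)$ if the corresponding vertices are equal or adjacent, and at distance $1$ otherwise.

We check the relaxed triangle inequality on three distinct points. For a pair in the same copy, any detour has length at least $1+1$. For a pair in different copies, any detour has one step inside a copy and one step across, so it has length at least $2\sigma+1$. Hence $d$ is a $\sigma$-semi-metric.

In the \textsc{Yes} case, take both copies of the clique. Consider a bisection in which one side has $j$ points of $V_1$. Among its $q^2$ crossing pairs, $2j(q-j)\leq q^2/2$ lie inside a copy and have distance $2\sigma$. The others have the larger distance $\sigma(2\sigma+1)$. So
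\[
\OPT\geq\tfrac12\big(2\sigma+\sigma(2\sigma+1)\big)=\rho,
\]
and the algorithm returns a base with $\bar d(S\cap V_1,S\cap V_2)\geq\bp(S)\geq1+\rho\epsilon$.

In the \textsc{No} case, any base $S$ involves between $q$ and $2q$ vertices of $G$. By averaging over $q$-subsets, these vertices span at most $\delta\binom{2q}2$ edges. So at most $q+4\delta q^2\leq5\delta q^2$ pairs in $(S\cap V_1)\times(S\cap V_2)$ have distance above $1$. Thus $\bar d(S\cap V_1,S\cap V_2)\leq1+5\delta\sigma(2\sigma+1)$, and this quantity distinguishes the two cases.

Finally, a randomized algorithm that achieves either factor in expectation achieves it, with $\epsilon/2$ in place of $\epsilon$, with probability at least $\epsilon/2$. Repeating it gives a randomized distinguisher.
\end{proof}

\section{Conclusion}

Two questions seem natural. The first is whether the thresholds $1/2$ and $2/5$ can be approached by fast algorithms, since we made no attempt to control the dependence of the running time on $\epsilon$. The second is whether the other max-min objectives of \cite{CH01} also separate matroids from cardinality constraints. Our arguments rely on the fact that a bisection contains a constant fraction of all pairs, so sparse objectives such as remote tree and remote cycle appear to need different tools.

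\appendix

\section{Appendix: Ground Sets of Linear Size}
\label{app:dense}

In this section we prove Lemma~\ref{lem:dense}. Fix $C$ and $\delta$, and let $N=|K|$ satisfy $k\leq N\leq Ck$. Implicit constants may depend on $C$ and $\delta$.

Distances in $K$ can be much larger than $\Lambda$, so we assign weights to the points. Let $w_v$ be the least number in $\{\Lambda,2\Lambda,4\Lambda,\dots\}$ that is at least $\sigma r_v$, and write $w(Y)=\sum_{v\in Y}w_v$. Since $\sigma r_v\leq\sigma T=k\Lambda/2$, there are at most $1+\log_2k$ distinct weights. We have $\Lambda\leq w_v\leq2\sigma r_v+\Lambda$ and $d(c,K)\leq NT/k$. Consequently
\begin{equation}
\label{eq:weights}
d(u,v)\leq w_u+w_v,\qquad w(K)\leq2\Lambda N,\qquad d(u,K)\leq Nw_u+w(K)\leq3Nw_u.
\end{equation}
Given a partition of $K$ into classes, let $\tilde d(u,v)=\bar d(P,Q)$, where $P$ and $Q$ are the classes of $u$ and $v$. We extend $\tilde d$ to pairs of sets by summation. Note that $\tilde d(Y,Z)$ depends only on how many points $Y$ and $Z$ have in each class.

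\begin{lemma}
\label{lem:reg}
In deterministic polynomial time one can partition $K$ into $O(\log k)$ classes so that $w$ is constant on each class, and $|d(Y,Z)-\tilde d(Y,Z)|\leq\delta\Lambda k^2$ for all $Y,Z\subseteq K$.
\end{lemma}
\begin{proof}
We follow the refinement argument of \cite{FK99}. Alon and Naor \cite{AN06} give a deterministic polynomial-time algorithm that finds a submatrix of a given matrix whose sum has absolute value at least $c_0$ times the largest possible, where $c_0>0$ is an absolute constant.

Start with the partition by weight. Apply this algorithm to $d-\tilde d$, obtaining sets $Y$ and $Z$. If $|d(Y,Z)-\tilde d(Y,Z)|\leq c_0\delta\Lambda k^2$, the partition has the required property and we stop. Otherwise, split every class according to membership in $Y$ and in $Z$, and repeat. Each round multiplies the number of classes by at most $4$, so it suffices to show that there are $O(1)$ rounds.

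Use the Euclidean norm $\|G\|^2=\sum_{u,v\in K}G(u,v)^2/(w_uw_v)$ on matrices. Since $w$ is constant on classes, $\tilde d$ is the orthogonal projection of $d$ onto the matrices that are constant on each product of two classes. By \eqref{eq:weights},
\[
\|\tilde d\|^2\leq\|d\|^2\leq\sum_{u,v\in K}d(u,v)\Big(\frac1{w_u}+\frac1{w_v}\Big)=2\sum_{u\in K}\frac{d(u,K)}{w_u}\leq6N^2.
\]
Let $\tilde d'$ be the matrix after a split. Then $\tilde d'(Y,Z)=d(Y,Z)$. By Pythagoras and Cauchy--Schwarz,
\[
\|\tilde d'\|^2-\|\tilde d\|^2=\|\tilde d'-\tilde d\|^2\geq\frac{(c_0\delta\Lambda k^2)^2}{w(Y)\,w(Z)}\geq\frac{c_0^2\delta^2}{4C^4}\,N^2.
\]
Hence there are at most $24C^4/(c_0\delta)^2$ splitting rounds.
\end{proof}

\begin{lemma}
\label{lem:net}
For any $0\leq m\leq N$, one can compute in deterministic polynomial time a family $\mathcal F(K,m)$ of $m$-subsets of $K$ with the following property. For every $m$-set $U\subseteq K$ there is a permutation $\pi$ of $K$ such that $\pi(U)\in\mathcal F(K,m)$, and
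\[
|d(\pi(Y),\pi(Z))-d(Y,Z)|\leq\delta\Lambda k^2\qquad\text{for all }Y,Z\subseteq K.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reg} with $\delta/4$, and let $\tau=O(\log k)$ be the number of classes. Put $\beta=\delta\Lambda k/(24C)$. For a class $P$ whose points have weight $w_P$, let $s_P=\lceil\beta/(\tau w_P)\rceil$.

Consider all non-negative integer vectors $(j_P)$ with $j_Ps_P\leq|P|$ for every $P$ and $\sum_Pj_Ps_P\leq m$. For each such vector, form a set $U_0'$ by taking $j_Ps_P$ points from each class $P$. Complete it to size $m$ with a set $A'$ of lightest points of $K\setminus U_0'$, and put $U_0'\cup A'$ in the family. Every such vector satisfies $\sum_Pj_P\leq\tau\,w(K)/\beta=O(\tau)$. So there are $2^{O(\tau)}=k^{O(1)}$ of them.

Given $U$, take $j_P=\lfloor|U\cap P|/s_P\rfloor$, and choose $U_0\subseteq U$ with $j_Ps_P$ points in each class. At most $s_P-1$ points of $U\cap P$ are left out, so $w(U\setminus U_0)\leq\beta$. Let $\pi_0$ be a permutation that preserves the classes and maps $U_0$ to $U_0'$. It preserves $\tilde d$, so it changes any $d(Y,Z)$ by at most $\delta\Lambda k^2/2$.

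The set $A=\pi_0(U\setminus U_0)$ lies in $K\setminus U_0'$ and has the same size as $A'$. Hence $w(A')\leq w(A)\leq\beta$. Let $\pi_1$ be a permutation that maps $A$ to $A'$ and fixes every point outside $G=A\cup A'$. For any $Y$ and $Z$, both $d(Y,Z)$ and $d(\pi_1(Y),\pi_1(Z))$ exceed $d(Y\setminus G,Z\setminus G)$ by an amount in $[0,2d(G,K)]$. By \eqref{eq:weights}, $2d(G,K)\leq12N\beta\leq\delta\Lambda k^2/2$. Thus $\pi=\pi_1\circ\pi_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
For (ii), return the best member of $\bigcup_m\mathcal F(K,m)$.

For (i), let $U$ attain $\OPT_K$ and take $\pi$ from Lemma~\ref{lem:net}. It maps the bisections of $U$ onto those of $\pi(U)$. So some member of $\mathcal F(K,k)$ has minimum bisection weight at least $k_1k_2\OPT_K-\delta\Lambda k^2$. For each $S\in\mathcal F(K,k)$, compute
\[
\min\{d(Y,S\setminus Y):\ Y\in\mathcal F(S,k_1)\}.
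\]
By Lemma~\ref{lem:net} with ground set $S$, this estimate lies between $k_1k_2\bp(S)$ and $k_1k_2\bp(S)+\delta\Lambda k^2$. Return the set with the largest estimate. Its value is at least $\OPT_K-2\delta\Lambda k^2/(k_1k_2)\geq\OPT_K-10\delta\Lambda$.
\end{proof}

\section{Appendix: Small Subsets of the Reference Set}
\label{app:sample}

We cut most of $R$ into pieces that have the same number of points in every class. A light cut in one piece could be copied to all the others, and would then give a light cut in $R$.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $N=|R|$, so that $k/\eta^2\leq N\leq2^JN_0$. Apply Lemma~\ref{lem:reg} to $R$ with $\delta=\eta$. The number of classes is $\tau=O(\log k)$, with a constant depending only on $\eta$. Choose $k_0\geq1/\eta$ so that $\tau\leq\eta k/2$ whenever $k\geq k_0$.

Put $q=\lceil N/h\rceil$. Then $q\geq\eta^{-2}$ and $N\leq hq\leq N+k$. Form disjoint sets $X^1,\dots,X^q\subseteq R\setminus O$, each with exactly $\lfloor|P\setminus O|/q\rfloor$ points from every class $P$. Their common size $h'$ satisfies
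\[
h\ \geq\ h'\ \geq\ \frac{N-k}{q}-\tau\ \geq\ h\,\frac{N-k}{N+k}-\tau\ \geq\ h-2\eta^2k-\tau\ \geq\ h-\eta k.
\]
Let $L=R\setminus\bigcup_jX^j$. We have $\max\{|L|,k\}\leq k+\tau q\leq\eta kq$ and $N\leq kq$. So \eqref{eq:size} gives $d(L,R)\leq\eta\Lambda k^2q^2$.

Let $X'$ be a piece $X^j$ minimizing $d(X^j,H)$. Obtain $X$ by adding to $X'$ the $h-h'$ points $v\in R\setminus(O\cup X')$ with the smallest values $d(v,H)$. By \eqref{eq:first} we have $d(R,H)\leq|H|N(\gamma+\eta\Lambda)$, and hence $d(X',H)\leq|H|h(\gamma+\eta\Lambda)$. The added points are chosen from at least $N-2k\geq N/2$ candidates. So on average they have $d(v,H)\leq2|H|(\gamma+\eta\Lambda)\leq3\Lambda|H|$. There are at most $\eta k$ of them, and \eqref{eq:X1} follows.

Now let $(X_1,X_2)$ be a partition of $X$, and put $X_i'=X_i\cap X'$. Split every piece into two parts with the same class counts as $X_1'$ and $X_2'$. Let $Y$ be the union of the first parts and $Z$ the union of the second parts. Then $\tilde d(Y,Z)=q^2\,\tilde d(X_1',X_2')$. Applying \eqref{eq:second} to the partition $(Y,Z\cup L)$ of $R$, we get
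\[
d(Y,Z)\geq\gamma|Y||Z|-2\eta\Lambda N^2-d(L,R)\geq q^2\big(\gamma|X_1'||X_2'|-3\eta\Lambda k^2\big).
\]
Two uses of the guarantee of Lemma~\ref{lem:reg} now give
\[
d(X_1,X_2)\geq d(X_1',X_2')\geq q^{-2}\,d(Y,Z)-2\eta\Lambda k^2\geq\gamma|X_1'||X_2'|-5\eta\Lambda k^2.
\]
Finally, $|X_1||X_2|-|X_1'||X_2'|\leq(h-h')h\leq\eta k^2$ and $\gamma\leq\Lambda$. This proves \eqref{eq:X2}.
\end{proof}

\end{document}
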